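\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\D}{\mathcal D}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\chz}{c_{\rm HZ}}
\newcommand{\cg}{c_{\rm G}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{From Convex Hamiltonians to Viterbo's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For centrally symmetric convex bodies, Viterbo's volume--capacity conjecture is a strengthening of Mahler's inequality. We prove an integrated form of it, with the sharp constant and in every dimension: it holds on average over the sublevel sets of an even convex Hamiltonian that is standard at infinity. It follows that a symmetric convex body at Hausdorff distance $\delta$ from the ball has systolic ratio at most $1+O(\delta^{3/2})$. We also show that the Gromov width equals the Hofer--Zehnder capacity on a class of symmetric bodies among whose slices every symmetric convex body occurs. The conjecture itself is not settled here.
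\end{abstract}

\section{Introduction and Main Results}

This note concerns the symplectic isoperimetric problem for centrally symmetric convex bodies. We do not solve it. We prove that the conjectured inequality holds after integration over the energy, with no loss in the constant. The main ingredient is a fact about convex Hamiltonians. If no trajectory joining a point to its antipode has negative action, then the Hamiltonian lies, up to an arbitrarily small error, below one whose flow is periodic. Neither a bound on second derivatives nor the absence of conjugate points is required.

We begin with some background.

\subsection{Symplectic Capacities and Mahler's Inequality}

We identify $\R^{2n}$ with $\C^n$, with real inner product $\ip{\cdot}{\cdot}$ and symplectic form $\omega(u,v)=\ip{iu}{v}$. The closed ball of radius $r$ is $B(r)$, and $B=B(1)$. The Gromov width $\cg(X)$ is the supremum of $\pi r^2$ over the balls $B(r)$ that embed symplectically in $X$. The Hofer--Zehnder capacity $\chz$ is monotone, homogeneous of degree two, and at least $\cg$. Both are therefore continuous on convex bodies. For a convex body with smooth boundary, $\chz$ is the least action of a closed characteristic on the boundary \cite{HZ}.

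Viterbo \cite{V} conjectured that every convex body $K\subset\R^{2n}$ satisfies
\begin{equation}\label{eq:viterbo}
\chz(K)^n\le n!\,\Vol(K).
\end{equation}
The quotient of the two sides is called the systolic ratio of $K$. Artstein-Avidan, Karasev and Ostrover \cite{AKO} showed that the product of a symmetric body in $\R^n$ with its polar has capacity $4$. For such products, \eqref{eq:viterbo} is Mahler's inequality. Recent preprints \cite{O1,O2} prove that inequality in all dimensions, and show that these products have Gromov width $4$.

\subsection{The Symmetric Viterbo Conjecture}

Haim-Kislev and Ostrover \cite{HKO} disproved \eqref{eq:viterbo} for general convex bodies. Their example is not centrally symmetric, and they singled out the following case (see also \cite{CT}).

\begin{conj}\label{conj}
Inequality \eqref{eq:viterbo} holds for every convex body $K=-K$ in $\R^{2n}$.
\end{conj}

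A stronger version asks whether $\cg(K)=\chz(K)$ for such bodies. Besides the products above, \eqref{eq:viterbo} is known for bodies invariant under the Hopf action \cite{GHR}, and for bodies in $\R^4$ invariant under the quaternion group \cite{CT}. It also holds near the ball in the $C^3$ and $C^2$ topologies \cite{ABHS,AB,ABE}. In these local results the characteristic flow is $C^1$-close to the Hopf flow. This is no longer so for a convex body that is merely Hausdorff-close to the ball.

\subsection{Main Results}

\begin{theorem}\label{thm:mean}
Let $H$ be an even convex function on $\R^{2n}$, equal to $\pi|z|^2$ outside a compact set, and put $K_E=\{H\le E\}$. If $\chz(K_E)\ge E$ for every $E>0$, then
$$\int_0^\infty\Big(\Vol(K_E)-\frac{E^n}{n!}\Big)\,dE\ \ge\ 0 .$$
\end{theorem}

The integrand vanishes for large $E$, and it vanishes identically for $H=\pi|z|^2$. Conjecture~\ref{conj} is equivalent to the assertion that it is always nonnegative; see Remark~\ref{rem:all}. Theorem~\ref{thm:mean} has the following consequence for a single body.

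\begin{theorem}\label{thm:near}
There is a constant $C_n$ such that every convex body $K=-K$ in $\R^{2n}$ with $(1-\delta)B\subset K\subset(1+\delta)B$, $0<\delta<1/2$, satisfies
$$\chz(K)^n\le(1+C_n\delta^{3/2})\,n!\,\Vol(K).$$
\end{theorem}

Monotonicity alone gives an error of order $\delta$. Theorem~\ref{thm:near} says that the conjecture holds to first order at the ball in the Hausdorff metric. Our third result establishes the stronger version for a class of bodies.

\begin{theorem}\label{thm:width}
Let $f:\R/2\pi\Z\times\C^n\to\R$ be smooth and concave in $z$. Suppose that $f(\theta+\pi,-z)=f(\theta,z)$, and that $f=1-|z|^2$ for $|z|\ge1/4$. If the symmetric domain
$$X=\{(z,w)\in\C^n\times\C:\ |w|^2\le f(\arg w,z)\}$$
is convex, then $\cg(X)=\chz(X)$. In particular, $X$ satisfies \eqref{eq:viterbo}. If $f$ does not depend on $\theta$, then $X$ is automatically convex and $f$ need not be smooth.
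\end{theorem}

At $w=0$ the defining condition is read as $|z|\le1$. All three theorems come from one statement about time-dependent Hamiltonians. Put $h(z)=|z|^2/2$. Let $\HH_R$ be the set of smooth functions $H_t(z)$ on $\R\times\C^n$ such that
\begin{itemize}
\item each $H_t$ is convex, and $H_t=h$ for $|z|\ge R$;
\item $H_{t+\pi}(z)=H_t(-z)$.
\end{itemize}
A trajectory is a solution of $\dot\gamma=i\nabla H_t(\gamma)$. It is \emph{antiperiodic} if $\gamma(\pi)=-\gamma(0)$. We set
$$S(\gamma)=\int_0^\pi\Big(\tfrac12\ip{i\gamma}{\dot\gamma}-H_t(\gamma)\Big)dt,\qquad
a(H)=\sup\Big\{-\frac{S(\gamma)}{\pi}:\ \gamma\text{ antiperiodic}\Big\}.$$
The circles of radius at least $R$ are antiperiodic and have $S=0$, so $a(H)\ge0$. For $E>R^2/2$, let
$$X_E(H)=\{(z,w)\in\C^n\times\C:\ H_{\arg w}(z)+|w|^2/2\le E\}.$$
Near $w=0$ this set is understood to agree with the ball $X_E(h)$.

\begin{theorem}\label{thm:ham}
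Let $H\in\HH_R$. Then
\begin{enumerate}
\item[(i)] $\displaystyle\int_0^\pi\!\!\int_{\C^n}(H_t-h)\,dz\,dt\le\pi\,a(H)\Vol(B(3R))$;
\item[(ii)] $\cg(X_E(H))\ge2\pi(E-a(H))$ for every $E\ge6R^2$.
\end{enumerate}
\end{theorem}

Let us show at once how the first result follows.

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
Replace $H$ by $\max(H,0)/2\pi$. Then $H=h$ outside some ball $B(R)$, $\min H=0$, and $\chz(\{H\le e\})\ge2\pi e$ for $e>0$. Integrating over level sets, we see that the claim is $\int(H-h)\le0$.

Convolve $H$ with a radial mollifier and subtract a constant. For any $\eta>0$ this gives an even, autonomous $\widetilde H\in\HH_{R+1}$ with $|\widetilde H-H|\le\eta$. Let $\gamma$ be an antiperiodic trajectory of $\widetilde H$ with energy $e$. Then $S(\gamma)=A-\pi e$, where
$$A=\tfrac12\int_0^\pi\ip{\gamma}{\nabla\widetilde H(\gamma)}\,dt\ge0 .$$
If $e\le\eta$, then $S(\gamma)\ge-\pi\eta$. If $e>\eta$, then $\gamma$ followed by $-\gamma$ is a closed characteristic, possibly iterated, on the boundary of $\{\widetilde H\le e\}\supset\{H\le e-\eta\}$. Hence $2A\ge2\pi(e-\eta)$, and again $S(\gamma)\ge-\pi\eta$. Thus $a(\widetilde H)\le\eta$. Apply Theorem~\ref{thm:ham}(i) and let $\eta\to0$.
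\end{proof}

Several of our tools are classical: Clarke's dual action principle \cite{Cl}, Poincar\'e's midpoint generating function \cite{W}, and the value function of a Hamilton--Jacobi equation. Comparing a Hamiltonian with a periodic one is in the spirit of \cite{EP}. The use of suspensions to relate volume and ball embeddings to Hamiltonian isotopies follows \cite{ABHS,E}. The point of our argument is that the dual action produces a midpoint generating function which stays \emph{convex} beyond the conjugate points of the flow. After smoothing, it generates a genuine Hamiltonian isotopy, and convexity of $H$ shows that the new Hamiltonian dominates the old one.

\medskip
\noindent{\bf Structure of the paper:} Section~\ref{sec:dual} sets up the dual action. Section~\ref{sec:facts} contains the two facts about convex generating functions on which everything rests. Theorems~\ref{thm:ham}, \ref{thm:width} and~\ref{thm:near} are proved in Section~\ref{sec:proofs}.

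\section{Antiperiodic Trajectories and the Dual Action}\label{sec:dual}

Fix $H\in\HH_R$. The ball $B(R)$ is invariant under the flow, and the trajectories outside it are the circles $e^{it}y$. On $B(R)$, convexity gives
$$R|z|-R^2/2\le H_t(z)\le R^2/2 .$$
Hence $|H_t-h|\le R^2/2$ everywhere. Let $L_t$ be the Legendre transform of $H_t$. Then $|L_t-h|\le R^2/2$, and $L_t(u)=h(u)$ for $|u|\ge R$. We write
$$m(H)=\max_{t,z}\big(H_t(z)-h(z)\big)\in[0,R^2/2].$$

For $0<t\le\pi$, $x\in\C^n$ and $u\in L^2([0,t],\C^n)$, put $U(s)=\int_0^su$ and
\begin{align*}
Q_t(u)&=\tfrac12\int_0^t\ip{iU}{u}\,ds,\\
\Phi_t(x,u)&=\ip{x}{U(t)}+Q_t(u)-\int_0^tL_s(u(s))\,ds,\\
\gamma_{x,u}(s)&=x+i\big(U(s)-\tfrac12U(t)\big).
\end{align*}
The curve $\gamma_{x,u}$ has velocity $iu$, and $x$ is the midpoint of its endpoints. Integration by parts shows that $\gamma_{x,u}$ is the $L^2$-gradient of $u\mapsto\ip{x}{U(t)}+Q_t(u)$.

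Expand $\gamma_{0,u}=\sum_{k\ \rm odd}c_ke^{ik\pi s/t}$. Then $Q_t(u)=\frac\pi2\sum k|c_k|^2$ and $\|u\|^2=\frac{\pi^2}{t}\sum k^2|c_k|^2$. Therefore
\begin{equation}\label{eq:wirt}
Q_t(u)\le\frac{t}{2\pi}\|u\|^2 .
\end{equation}
For $t=\pi$, write $u=e^{is}y+v$ with $v$ orthogonal to all functions $e^{is}y'$. The same expansion gives
\begin{equation}\label{eq:wirt2}
\tfrac12\|u\|^2-Q_\pi(u)\ge\tfrac13\|v\|^2 .
\end{equation}

\begin{lemma}\label{lem:clarke}
The function $\Phi_t(x,\cdot)$ attains its maximum if $t<\pi$, and also if $(t,x)=(\pi,0)$. For every maximizer $u$, the curve $\gamma=\gamma_{x,u}$ is a trajectory and $u=\nabla H_s(\gamma)$. Moreover,
$$\max_u\Phi_\pi(0,u)=\pi\,a(H).$$
In particular, the supremum defining $a(H)$ is attained.
\end{lemma}

\begin{proof}
The form $Q_t$ is weakly continuous and $L_s$ is convex, so $\Phi_t(x,\cdot)$ is weakly upper semicontinuous. For $t<\pi$, maximizing sequences are bounded by \eqref{eq:wirt}, and a maximizer exists.

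For $(t,x)=(\pi,0)$, the function $u=e^{is}y$ with $|y|\ge R$ has value $0$. Suppose that the supremum is positive, and let $u_j=e^{is}y_j+v_j$ be a maximizing sequence. By \eqref{eq:wirt2}, $v_j$ is bounded. If $|y_j|\to\infty$ along a subsequence, then the measure of $\{|u_j|\le R\}$ tends to zero. This forces $\limsup\Phi_\pi(0,u_j)\le0$, a contradiction. So $u_j$ is bounded, and a maximizer exists.

At a maximizer, the gradient of the smooth part belongs to the subdifferential of the convex part. That is, $\gamma(s)\in\partial L_s(u(s))$ for almost every $s$. Hence $u=\nabla H_s(\gamma)$ and $\dot\gamma=i\nabla H_s(\gamma)$.

Finally, let $\gamma$ be any antiperiodic trajectory and $u=\nabla H_s(\gamma)$. Then $\gamma=\gamma_{0,u}$ and $\int\ip{\gamma}{u}=2Q_\pi(u)$. Since $L_s(u)=\ip{\gamma}{u}-H_s(\gamma)$, we obtain $\Phi_\pi(0,u)=-S(\gamma)$. This proves the formula.
\end{proof}

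The Legendre transform reverses order and preserves uniform distances. The lemma and \eqref{eq:wirt} therefore give, for $H,H'\in\HH_R$,
\begin{equation}\label{eq:acont}
a(H)\le m(H),\qquad|a(H)-a(H')|\le\frac1\pi\int_0^\pi\|H_t-H'_t\|_\infty\,dt .
\end{equation}

\section{Two Facts on Convex Generating Functions}\label{sec:facts}

For a function $G_t(x)$ on $(0,\pi)\times\C^n$, we denote by $\nabla G$ its gradient in $x$, and put
$$y_G(t,x)=x+\tfrac i2\nabla G_t(x).$$
The model is
$$G^0_t(x)=\tan(t/2)\,|x|^2 .$$
It satisfies $|y_{G^0}|=|x|/\cos(t/2)$ and $\partial_tG^0=h(y_{G^0})$. For $r>0$, let
$$\D_r=\{(t,x):\ 0<t<\pi,\ |x|<r\cos(t/2)\}.$$

\subsection{First Fact: a Convex Supersolution}

\begin{theorem}\label{thm:super}
Let $H\in\HH_R$ satisfy $a(H)=0$, and suppose that $H_t=h$ for $t$ near $\pi\Z$. For every $\varepsilon>0$ there is a smooth function $G$ on $(0,\pi)\times\C^n$, convex in $x$, such that $G-G^0$ has compact support in $\D_{R+\varepsilon}$ and
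\beg{align}
\partial_tG&\ge H_t(y_G)-\varepsilon&&\text{everywhere},\label{eq:super}\\
\partial_tG&\le\tfrac12(R+\varepsilon)^2+m(H)&&\text{on }\D_{R+\varepsilon}.\label{eq:upper}
\end{align}
\end{theorem}

Throughout this subsection $H$ is as in the theorem. We fix $\tau\in(0,\pi/2)$ such that $H_t=h$ for $t\in[0,\tau]\cup[\pi-\tau,\pi]$. The proof starts from the value function
$$V_t(x)=\max_u\Phi_t(x,u),\qquad0<t<\pi .$$

\begin{lemma}\label{lem:HJ}
The function $V$ is convex in $x$ and locally Lipschitz in $(t,x)$. At every point of differentiability, $\partial_tV=H_t(y_V)$. If this point lies in $\D_r$ with $r\ge R$, then $\partial_tV\le r^2/2$.
\end{lemma}

\begin{proof}
As a maximum of affine functions of $x$, $V$ is convex in $x$. By Lemma~\ref{lem:clarke}, a maximizer comes from a trajectory $\gamma$ whose endpoints have midpoint $x$. Either $\gamma$ lies in $B(R)$, or it is a circular arc of radius $|x|/\cos(t/2)$.

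Extend $\gamma$ to $[0,\pi]$, and put $u=\nabla H_s(\gamma)$. The function $(t',x')\mapsto\Phi_{t'}(x',u)$ is of class $C^1$. It lies below $V$ and touches $V$ at $(t,x)$. Its derivatives are locally bounded, uniformly for $(t,x)$ in a compact set. Hence $V$ is locally Lipschitz.

Where $V$ is differentiable, the two functions have the same derivative. So $\nabla V=U(t)$, which gives $y_V=\gamma(t)$, and
$$\partial_tV=\ip{x+\tfrac i2U(t)}{u(t)}-L_t(u(t))=H_t(\gamma(t)).$$
On $\D_r$ we have $\gamma(t)\in B(r)$, where $H_t\le r^2/2$.
\end{proof}

For $H=h$, the maximizer is $u(s)=e^{is}y$ with $x=(1+e^{it})y/2$. Then $U(t)=2\tan(t/2)\,x$, so $V=G^0$. The next lemma is the only place where the hypothesis $a(H)=0$ is used.

\begin{lemma}\label{lem:outside}
We have $V=G^0$ for $t\le\tau$ and for $|x|\ge R\cos(t/2)$. We have $V\le G^0$ for $t\ge\pi-\tau$.
\end{lemma}

\begin{proof}
The case $t\le\tau$ was just discussed. In the other two cases, let $u_0(s)=e^{is}y$, where $x=(1+e^{it})y/2$. Then $L_s(u_0(s))=h(u_0(s))$ for $s\in[t,\pi]$, and
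$$\int_t^\pi u_0\,ds=i(1+e^{it})y=2ix .$$
Given any $u$ on $[0,t]$, let $\tilde u$ be its extension by $u_0$ to $[0,\pi]$. The cross term in $Q_\pi(\tilde u)$ is $\frac12\ip{iU(t)}{2ix}=\ip{x}{U(t)}$. Hence
$$\Phi_\pi(0,\tilde u)=\Phi_t(x,u)+\kappa,$$
where $\kappa$ depends on $(t,x)$ only, and is the same as for the Hamiltonian $h$. Taking that Hamiltonian and $u=u_0$ shows that $\kappa=-G^0_t(x)$.

The left-hand side is at most $\pi a(H)=0$, so $V_t(x)\le G^0_t(x)$. If $|x|\ge R\cos(t/2)$, then $|y|\ge R$, and the choice $u=u_0$ gives equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:super}]
Write $m=m(H)$, and define
$$W_t(x)=G^0_t(x)-m\,(\pi-\tau-t)_+ .$$
This function is convex in $x$, and $y_W=y_{G^0}$. For $t<\pi-\tau$ we have $\partial_tW=h(y_W)+m\ge H_t(y_W)$. For $t>\pi-\tau$ we have $\partial_tW=h(y_W)=H_t(y_W)$.

Put $\widehat G=\max(V,W)$. It is locally Lipschitz and convex in $x$. Almost everywhere, its derivative is that of $V$ or that of $W$. By Lemma~\ref{lem:HJ}, it satisfies \eqref{eq:upper} and the inequality $\partial_t\widehat G\ge H_t(y_{\widehat G})$ almost everywhere. By Lemma~\ref{lem:outside}, and since $W\le G^0$ with equality for $t\ge\pi-\tau$, we have $\widehat G=G^0$ outside the compact set
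$$C=\{\tau\le t\le\pi-\tau,\ |x|\le R\cos(t/2)\}\subset\D_{R+\varepsilon}.$$

Let $\widehat G^\eta$ be the convolution of $\widehat G$ with an even nonnegative mollifier of radius $\eta$ in $(t,x)$. It is convex in $x$, and $y_{\widehat G^\eta}$ is the convolution of $y_{\widehat G}$. Since $H_t$ is convex, Jensen's inequality and continuity in $t$ give
$$H_t(y_{\widehat G^\eta})\le\partial_t\widehat G^\eta+o(1)\qquad(\eta\to0),$$
uniformly on compact sets. The bound \eqref{eq:upper} is also preserved on compact subsets of $\D_{R+\varepsilon}$.

Choose a smooth function $\chi$ with values in $[0,1]$, with compact support in $\D_{R+\varepsilon}$, and equal to $1$ on a neighbourhood $N$ of $C$. Set
$$G=G^0+\chi\,(\widehat G^\eta-G^0).$$
On $N$, all the required properties hold for small $\eta$. Outside $N$, we have $G\to G^0$ in $C^2$ as $\eta\to0$. There $G^0$ has positive definite Hessian in $x$ and satisfies $\partial_tG^0=H_t(y_{G^0})$. It also satisfies \eqref{eq:upper} strictly on the support of $\chi$. Hence $G$ has the required properties for small $\eta$.
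\end{proof}

\subsection{Second Fact: Convex Generating Functions Produce Balls}

\begin{theorem}\label{thm:ball}
Let $G$ be smooth on $(0,\pi)\times\C^n$ and convex in $x$, and suppose that $G-G^0$ has compact support in $\D_r$. Then $y_G(t,\cdot)$ is a diffeomorphism of $\C^n$ for each $t$. The formulas
$$F_t(y_G(t,x))=\partial_tG_t(x),\qquad F_{t+\pi}(z)=F_t(-z)$$
define a smooth function on $\R\times\C^n$, equal to $h$ for $|z|\ge r$ and for $t$ near $\pi\Z$. If $E>r^2/2$ and $E>\sup_{\D_r}\partial_tG$, then $X_E(F)$ is symplectomorphic to the ball $X_E(h)$. Moreover,
\begin{equation}\label{eq:calabi}
\int_0^\pi\!\!\int_{\C^n}(F_t-h)\,dz\,dt=0 .
\end{equation}
\end{theorem}

The function $F$ need not be convex. Its flow sends $x-\frac i2\nabla G_t(x)$ to $x+\frac i2\nabla G_t(x)$, and so equals $-\mathrm{Id}$ at time $\pi$. This is the periodic flow mentioned in the introduction.

\begin{proof}
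Let $G^s=G^0+s(G-G^0)$ for $s\in[0,1]$. These functions satisfy the same hypotheses as $G$. Let $M\ge0$ be the Hessian of $G^s$ in $x$. The derivative of $y_{G^s}(t,\cdot)$ is $I+\frac i2M$. If it annihilates $\xi$, then pairing with $M\xi$ gives $\ip{\xi}{M\xi}=0$. Hence $M\xi=0$, and so $\xi=0$.

Thus $y_{G^s}(t,\cdot)$ is a local diffeomorphism. It agrees with a linear isomorphism outside a compact set, so it is a diffeomorphism. It maps the slice of $\D_r$ onto the interior of $B(r)$. Define $F^s$ and $P^s$ by
\begin{equation}\label{eq:FP}
F^s_t(y_{G^s})=\partial_tG^s,\qquad P^s_t(y_{G^s})=\partial_sG^s .
\end{equation}
Then $F^0=h$ and $F^1=F$. The functions $F^s-h$ and $P^s$ are supported in a fixed compact subset of $(0,\pi)\times\operatorname{int}B(r)$. Also $F^s<E$ on $B(r)$.

We claim that
\begin{equation}\label{eq:flat}
\partial_sF^s-\partial_tP^s+\ip{\nabla F^s}{i\nabla P^s}=0 .
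\end{equation}
Indeed, differentiating \eqref{eq:FP} in $x$ gives
$$\nabla\partial_tG^s=(I-\tfrac12Mi)\nabla F^s,\qquad\nabla\partial_sG^s=(I-\tfrac12Mi)\nabla P^s .$$
Computing $\partial_s\partial_tG^s$ from each of the two equations in \eqref{eq:FP}, we get
$$\partial_sF^s+\tfrac12\ip{\nabla F^s}{i(I-\tfrac12Mi)\nabla P^s}
=\partial_tP^s+\tfrac12\ip{\nabla P^s}{i(I-\tfrac12Mi)\nabla F^s}.$$
The terms containing $M$ cancel, because $iMi$ is symmetric. This proves \eqref{eq:flat}.

Extend $F^s$ and $P^s$ to all $t$ using the symmetry $(t,z)\mapsto(t+\pi,-z)$, which preserves \eqref{eq:flat}. Write $w=\sqrt{2J}\,e^{i\theta}$. The Hamiltonian $P^s_\theta(z)$ on $\C^n\times(\C\setminus0)$ generates the system
$$z'=i\nabla P^s_\theta,\qquad\theta'=0,\qquad J'=-\partial_\theta P^s_\theta .$$
By \eqref{eq:flat}, its flow in $s$ preserves $F^s_\theta(z)+J$.

On the part of $\partial X_E(F^s)$ lying over the support of $P^s$, the value $J=E-F^s$ stays in a fixed compact subset of $(0,\infty)$. Multiply $P^s$ by a function of $J$ that has compact support in $(0,\infty)$ and equals $1$ near this subset. We obtain a compactly supported Hamiltonian isotopy of $\C^{n+1}$ that carries $\partial X_E(h)$ onto $\partial X_E(F^s)$. It therefore carries $X_E(h)$ onto $X_E(F)$.

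Comparing the volumes of these two domains gives \eqref{eq:calabi}.
\end{proof}

\section{Proof of the Main Results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:ham}]
Write $a=a(H)$, and let $\delta>0$ be small. The constants in $O(\delta)$ may depend on $H$, $R$ and $E$.

\emph{Reduction to the setting of Theorem~\ref{thm:super}.} Let $\chi(t)\in[0,1]$ be smooth and $\pi$-periodic, equal to $0$ within distance $\delta$ of $\pi\Z$, and equal to $1$ at distance at least $2\delta$ from $\pi\Z$. Put
$$H'_t=(1-\chi)h+\chi H_t\in\HH_R .$$
By \eqref{eq:acont}, the number $a'=a(H')$ satisfies $a'\le a+O(\delta)$ and $a'\le R^2/2$.

Let $\rho(t)\ge0$ be smooth and $\pi$-periodic with mean $1$, vanishing near $\pi\Z$, and such that $\rho\le1+O(\delta)$. Let $g$ be a smooth nonincreasing function with $g=1$ on $[0,R]$, $g=0$ on $[3R,\infty)$, and $g''\le R^{-2}$. Define
$$H''_t(z)=H'_t(z)-a'\rho(t)\,g(|z|).$$
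For $r=|z|\ge R$, this is the radial function $\varphi_t(r)=r^2/2-a'\rho\,g(r)$, whose first two derivatives in $r$ are positive. Hence $H''\in\HH_{3R}$, and $m(H'')\le R^2/2$.

We check that $a(H'')=0$. Inside $B(R)$, the trajectories of $H''$ are those of $H'$, and their actions are increased by $\pi a'$. Outside $B(R)$, the integrand in $S$ is
$$\tfrac12r\varphi_t'-\varphi_t=a'\rho\,(g-\tfrac12rg')\ge0 .$$
So every antiperiodic trajectory of $H''$ has $S\ge0$.

Apply Theorem~\ref{thm:super} to $H''$ with $\varepsilon=\delta$, and then Theorem~\ref{thm:ball}. We obtain a function $F$ satisfying \eqref{eq:calabi} and
\begin{equation}\label{eq:F}
F\ge H''-\delta,\qquad F=h\ \text{ outside }B(3R+\delta).
\end{equation}
Moreover, $X_{E'}(F)$ is a symplectic ball of capacity $2\pi E'$ whenever $E'>\frac12(3R+\delta)^2+\frac12R^2$.

\emph{Proof of (i).} By \eqref{eq:calabi} and \eqref{eq:F}, the integral of $H''-h$ over $[0,\pi]\times\C^n$ is at most $O(\delta)$. The integral of $H-H''$ is at most $\pi a'\Vol(B(3R))+O(\delta)$. Let $\delta\to0$.

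\emph{Proof of (ii).} Put $E'=E-a-\sqrt\delta$. Since $E-a\ge\frac{11}2R^2$, the domain $X_{E'}(F)$ is a symplectic ball for small $\delta$. It suffices to embed it in $X_E(H)$.

Let $z$ satisfy $F_\theta(z)\le E'$. If $\theta$ is at distance at least $2\delta$ from $\pi\Z$, then \eqref{eq:F} gives
\begin{equation}\label{eq:far}
E'-F_\theta(z)\le E-H_\theta(z)-\sqrt\delta+O(\delta).
\end{equation}
For arbitrary $\theta$ and $\theta'$ we have
\begin{equation}\label{eq:close}
E'-F_\theta(z)\le3\,(E-H_{\theta'}(z)).
\end{equation}
This is clear outside $B(3R+\delta)$. Inside that ball, $d=E-h(z)$ is at least $\frac32R^2-O(\delta)$. The left-hand side of \eqref{eq:close} is at most $d+R^2+O(\delta)$, and the right-hand side is at least $3d-\frac32R^2$.

Choose a diffeomorphism $\sigma$ of $\R/2\pi\Z$ such that $\sigma'\ge3$ within distance $2\delta$ of $\pi\Z$, while $\sigma'\ge1-O(\delta)$ and $\sigma(\theta)=\theta+O(\delta)$ everywhere. The map
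$$T(J,\theta)=\big(J/\sigma'(\theta),\ \sigma(\theta)\big)$$
is an area-preserving diffeomorphism of $\C\setminus0$. By \eqref{eq:far} and \eqref{eq:close}, for small $\delta$ the inequality $J\le E'-F_\theta(z)$ implies $J/\sigma'(\theta)\le E-H_{\sigma(\theta)}(z)$. Thus $\mathrm{Id}\times T$ maps $X_{E'}(F)\setminus\{w=0\}$ into $X_E(H)$.

It remains to deal with the origin of $\C$. The map $T$ is generated by a time-dependent Hamiltonian of the form $Jv_s(\theta)$. Cutting this Hamiltonian off near $0$ gives an area-preserving diffeomorphism $\widetilde T$ of $\C$ that equals $T$ outside an arbitrarily small disc. The domain $X_{E'}(F)$ lies in $\{h(z)\le E'\}\times\C$. On the other hand, $X_E(H)$ contains $\{h(z)\le E'\}\times\{|w|<\eta\}$ for some $\eta>0$. Hence $\mathrm{Id}\times\widetilde T$ is the desired embedding, and $\cg(X_E(H))\ge2\pi E'$. Let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
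Put $H=(1-f)/2\in\HH_{1/4}$ and $E=1/2$. Then $X=X_E(H)$ and $E>6(1/4)^2$. So $\cg(X)\ge2\pi(E-a(H))$.

We exhibit a closed characteristic on $\partial X$ with this action. If $a(H)=0$, take a Hopf circle in $\{w=0\}$. Otherwise, Lemma~\ref{lem:clarke} provides an antiperiodic trajectory $\gamma$ with $S(\gamma)=-\pi a(H)$, and it must lie in $B(1/4)$. Extend it by $\gamma(t+\pi)=-\gamma(t)$, and put
$$z=\gamma(t),\qquad\theta=t,\qquad J=E-H_t(\gamma(t))>0 .$$
This is a closed orbit of the Hamiltonian $H_\theta(z)+J$ on $\partial X$. Its action is $2\pi E+2S(\gamma)=2\pi(E-a(H))$.

Since $X$ is convex, we conclude that
$$\chz(X)\le2\pi(E-a(H))\le\cg(X)\le\chz(X).$$
Inequality \eqref{eq:viterbo} follows, because symplectic embeddings preserve volume.

If $f$ is independent of $\theta$ but not smooth, approximate $H$ as in the proof of Theorem~\ref{thm:mean}, with $R$ slightly larger than $1/4$. The claim then follows from the continuity of both capacities.
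\end{proof}

For the last theorem we place a given body among the sublevel sets of a Hamiltonian. For $R>1$, define
$$\alpha(s)=\begin{cases}s,&s\le1,\\ (s^2+1)/2,&s\ge1,\end{cases}\qquad
\beta(s)=\begin{cases}(s^2+R^2)/2R,&s\le R,\\ s,&s\ge R.\end{cases}$$
Both functions are at least $s$.

\begin{lemma}\label{lem:family}
Let $K=-K$ be a convex body with $\chz(K)=\pi$, and let $1<s_0<R$. Suppose that $sK\subset\beta(s)B$ for $s\le s_0$, and that $sB\subset\alpha(s)K$ for $s\ge s_0$. Then there is a function $H$ satisfying the hypotheses of Theorem~\ref{thm:mean} with
$$\{H\le\pi s^2\}=\alpha(s)K\cap\beta(s)B\qquad(s>0).$$
This set equals $sK$ for $s\le1$, and $sB$ for $s\ge R$.
\end{lemma}

\begin{proof}
Let $f_1(r)=r^2/2$ for $r\le1$, and $f_1(r)=r-1/2$ for $r\ge1$. Let $f_2(r)=Rr-R^2/2$ for $r\le R$, and $f_2(r)=r^2/2$ for $r\ge R$. Both functions are convex and increasing. Hence
$$H(z)=2\pi\max\big(f_1(\|z\|_K),\,f_2(|z|)\big)$$
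is even and convex, and it has the stated sublevel sets.

The set $\{H\le\pi s^2\}$ contains $sK$ for $s\le s_0$, and $sB$ for $s\ge s_0$. So its capacity is at least $\pi s^2$. The last assertion of the lemma is immediate, and it shows that $H=\pi|z|^2$ outside $B(R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:near}]
The systolic ratio of $K$ is at most $3^{2n}$, so we may assume that $\delta$ is small. Rescale $K$ so that $\chz(K)=\pi$; this multiplies $\delta$ by a bounded factor. Assume then that $\delta\le1/100$, and put
$$s_0=1+3\sqrt\delta,\qquad R=1+6\sqrt\delta .$$
For $s\le s_0$ we have $\beta(s)-s=(R-s)^2/2R\ge\delta s$. For $s\ge s_0$ we have $(1-\delta)(s-1)^2/2\ge\delta s$, that is, $(1-\delta)\alpha(s)\ge s$. So Lemma~\ref{lem:family} applies.

Substitute $E=\pi s^2$ in Theorem~\ref{thm:mean}. For $1\le s\le R$, bound the volume of the sublevel set by that of $\beta(s)B$. This gives
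$$0\le\frac{\Vol(K)-\Vol(B)}{2n+2}+\Vol(B)\int_1^R\big(\beta(s)^{2n}-s^{2n}\big)\,s\,ds .$$
Since $s\le\beta(s)\le R$ on $[1,R]$, the integral is at most
$$nR^{2n-1}\int_1^R(R-s)^2\,ds=72\,nR^{2n-1}\delta^{3/2}.$$
As $n!\,\Vol(B)=\pi^n$, the theorem follows.
\end{proof}

\begin{remark}\label{rem:all}
Lemma~\ref{lem:family} applies to every symmetric convex body of capacity $\pi$. Indeed, $\alpha$ grows quadratically, so the second inclusion holds for large $s_0$. Since $\beta\ge R/2$, the first then holds for large $R$. Thus every symmetric convex body occurs, up to scaling, among the sets $K_E$ of Theorem~\ref{thm:mean}, with $\chz(K_E)=E$. This proves the equivalence stated after that theorem. Likewise, every such body occurs as a slice $\{w={\rm const}\}$ of a body to which Theorem~\ref{thm:width} applies.
\end{remark}

\begin{remark}
Two limitations should be pointed out. First, the dominating Hamiltonian $F$ depends on time even when $H$ does not. This is why we obtain an integral over the energy, and a ball in $\C^{n+1}$, rather than a ball inside a given level set in $\C^n$. Second, convexity of $X$ alone makes $\sqrt f$ concave in $z$, which is weaker than the concavity of $f$ assumed in Theorem~\ref{thm:width}. In particular, we do not know whether the error term in Theorem~\ref{thm:near} can be removed.
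\end{remark}

\begin{thebibliography}{ABHS}

\bibitem[AB]{AB} Abbondandolo, A., Benedetti, G. {\it On the local systolic optimality of Zoll contact forms}, Geom. Funct. Anal. 33 (2023), 299--363.

\bibitem[ABE]{ABE} Abbondandolo, A., Benedetti, G., Edtmair, O. {\it Symplectic capacities of domains close to the ball and Banach--Mazur geodesics in the space of contact forms}, Duke Math. J. 174 (2025).

\bibitem[ABHS]{ABHS} Abbondandolo, A., Bramham, B., Hryniewicz, U., Salom\~ao, P. {\it Sharp systolic inequalities for Reeb flows on the three-sphere}, Invent. Math. 211 (2018), 687--778.

\bibitem[AKO]{AKO} Artstein-Avidan, S., Karasev, R., Ostrover, Y. {\it From symplectic measurements to the Mahler conjecture}, Duke Math. J. 163 (2014), 2003--2022.

\bibitem[CT]{CT} Chaidez, J., Tanny, S. {\it The Pu inequality and the Viterbo conjecture with finite symmetry}, arXiv:2610.31906.

\bibitem[Cl]{Cl} Clarke, F. H. {\it A classical variational principle for periodic Hamiltonian trajectories}, Proc. Amer. Math. Soc. 76 (1979), 186--188.

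\bibitem[E]{E} Edtmair, O. {\it Disk-like surfaces of section and symplectic capacities}, Geom. Funct. Anal. 34 (2024), 1399--1459.

\bibitem[EP]{EP} Eliashberg, Y., Polterovich, L. {\it Partially ordered groups and geometry of contact transformations}, Geom. Funct. Anal. 10 (2000), 1448--1476.

\bibitem[GHR]{GHR} Gutt, J., Hutchings, M., Ramos, V. G. B. {\it Examples around the strong Viterbo conjecture}, J. Fixed Point Theory Appl. 24 (2022), Paper No. 41.

\bibitem[HKO]{HKO} Haim-Kislev, P., Ostrover, Y. {\it A counterexample to Viterbo's conjecture}, arXiv:2405.16513.

\bibitem[HZ]{HZ} Hofer, H., Zehnder, E. {\it Symplectic Invariants and Hamiltonian Dynamics}, Birkh\"auser, Basel, 1994.

\bibitem[O1]{O1} OpenAI. {\it The symmetric Mahler conjecture and its equality cases}, preprint, September 2026, github.com/openai/math.

\bibitem[O2]{O2} OpenAI. {\it Symplectic balls in symmetric polar products}, preprint, September 2026, github.com/openai/math.

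\bibitem[V]{V} Viterbo, C. {\it Metric and isoperimetric problems in symplectic geometry}, J. Amer. Math. Soc. 13 (2000), 411--431.

\bibitem[W]{W} Weinstein, A. {\it The invariance of Poincar\'e's generating function for canonical transformations}, Invent. Math. 16 (1972), 202--213.

\end{thebibliography}
\end{document}
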